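\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lr}{\ell_R}
\newcommand{\lf}{\ell^{\mathrm{full}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mov}{\operatorname{Mov}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Reflection length in abelian extensions]{Computing reflection
length in an abelian extension of a finite Coxeter group}
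\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis, McCammond, Petersen and Schwer found a formula for reflection
length in affine Coxeter groups. We extend it to split extensions of a
finite Coxeter group by an abelian group of translations along roots.
These include the toroidal Weyl groups of every nullity, where the affine
formula is in general false, and all groups generated by euclidean
reflections that have finite linear part. The new formula replaces the
dimension of a move-set by its least dimension modulo a prime. The same
invariant gives the full reflection length of every element of every
finite Coxeter group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $W$ be a group generated by a set $R$ of reflections that is closed
under conjugation. The \emph{reflection length} $\lr(w)$ is the least
number of factors needed to write $w$ as a product of elements of $R$.
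For $u$ in a finite Coxeter group $W_0$, it is the dimension of the
move-set $\mov(u)=\operatorname{im}(1-u)$ \cite{Carter}. For $w$ in an
affine Coxeter group, let $p(w)\in W_0$ be its linear part, and let
$\dim(w)$ be the least dimension of a subspace that is spanned by roots
and contains every vector $w(x)-x$. Put $e=\dim\mov(p(w))$ and
$d=\dim(w)-e$. Lewis, McCammond, Petersen and Schwer proved the following.

\begin{thm*}[{\cite[Theorem~A]{LMPS}}]
In an affine Coxeter group, $\lr(w)=2\dim(w)-e=2d+e$.
\end{thm*}

An affine Coxeter group is a semidirect product $L\rtimes W_0$, where $L$
is the coroot lattice, and the theorem depends on there being just one
copy of $L$. It can fail in the \emph{toroidal Weyl group}
$L^\nu\rtimes W_0$ of \emph{nullity} $\nu$ as soon as $\nu=2$, and to our
knowledge no general formula has been available for these groups. We give
one that holds in every \emph{reflection extension} $T\rtimes W_0$
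(Definition~\ref{def:ext}). Here $W_0$ is any finite Coxeter group, and
the abelian group $T$ may have torsion or infinite rank.

Two changes are needed. First, subspaces give way to root subsystems
$\Psi$ that \emph{support} $w$, meaning that $w$ is a product of
reflections with roots in $\Psi$. Second, $e$ gives way to a \emph{modular
dimension} $m_\Psi$. When $\Psi$ is irreducible and simply laced,
$m_\Psi(u)$ is the least rank, modulo a prime, of $1-u$ as a map from the
weight lattice of $\Psi$ to its root lattice.
Definition~\ref{def:mod} covers the general case.

\begin{mainthm}[Formula]\label{main:formula}
Let $W=T\rtimes W_0$ be a reflection extension of a finite Coxeter group,
with projection $p\colon W\to W_0$. For every $w\in W$,
\[
\lr(w)=\min_\Psi\,\bigl(2\dim\Psi-m_\Psi(p(w))\bigr),
\]
where $\Psi$ runs over the root subsystems that support $w$.
\end{mainthm}

The heart of the proof is a statement about finite groups. A reflection
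factorization in $W_0$ is \emph{full} if its factors generate $W_0$
\cite{DLM1}. Douvropoulos, Lewis and Morales showed that in rank $n$ the
shortest full factorization of $u$ has length $2n-\lr(u)$ exactly when $u$
is a parabolic quasi-Coxeter element \cite{DLM2}. We find this length for
all $u$.

\begin{mainthm}[Full length]\label{main:full}
Let $W_0$ be a finite Coxeter group with root system $\Phi$. The shortest
full factorization of $u\in W_0$ has length $2\dim\Phi-m_\Phi(u)$.
\end{mainthm}

The statistics $d$ and $e$ make sense in every reflection extension, and
Theorem~\ref{main:formula} gives $\lr(w)\geq 2d+e$. Our third result
describes the gap for toroidal groups. The case $\nu=1$ of part~(a) is the
theorem of \cite{LMPS}.

\begin{mainthm}[Toroidal groups]\label{main:tor}
Let $W=L^\nu\rtimes W_0$ be the toroidal Weyl group of an irreducible
crystallographic root system $\Phi$.
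\begin{enumerate}[label=\textup{(\alph*)}]
\item The equality $\lr(w)=2d+e$ holds for all $w\in W$ if and only if
$\nu\leq1$ or $\Phi$ has type $A_n$ or $C_n$.
\item If $\nu=2$, then $\lr(w)$ is $2d+e$ or $2d+e+2$. When $d=0$, the
first value occurs if and only if the linking number $\lk(w)\in\Q/\Z$ of
Definition~\ref{def:lk} is zero.
\item If $\nu\geq2$ and $\Phi$ has type $D_n$ with $n=2^\nu$, then some
involution in $W$ has $\lr(w)=2d+e+2^{\nu-1}$.
\end{enumerate}
\end{mainthm}

The proofs use no computer calculation. Unlike the proof in \cite{LMPS},
they do use the classification of root systems, chiefly in
Lemmas~\ref{lem:span} and~\ref{lem:two}.

\subsection*{Structure}
Section~\ref{sec:dim} defines the groups and the dimensions.
Theorems~\ref{main:formula} and~\ref{main:full} are proved in
Section~\ref{sec:proofs}, and parts (a) and (b) of Theorem~\ref{main:tor}
in Section~\ref{sec:tor}. Section~\ref{sec:ex} evaluates the formula in
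examples, one of which gives part~(c). Section~\ref{sec:future} lists what
remains open.

\section{Dimensions in reflection extensions}\label{sec:dim}

This section sets up the objects in Theorem~\ref{main:formula}. Our
reference for finite and affine Coxeter groups is \cite{Hum}.

\subsection{Finite Coxeter groups}

Let $W_0$ be a finite Coxeter group whose root system $\Phi$, not
necessarily crystallographic, spans a euclidean space $V$. The reflection
with root $\alpha$ is $s_\alpha$, and $e(u)=\dim\mov(u)$.

\begin{defn}[Subsystems]
A \emph{subsystem} is a subset $\Psi\subset\Phi$, possibly empty, with
$s_\alpha\Psi=\Psi$ for all $\alpha\in\Psi$. Its reflections generate a
group $W_\Psi$, and $\dim\Psi$ is the dimension of its span. The subsystem
\emph{generated} by roots $\alpha_1,\dots,\alpha_k$ is the union of their
orbits under $\langle s_{\alpha_1},\dots,s_{\alpha_k}\rangle$. A
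factorization $u=s_{\alpha_1}\cdots s_{\alpha_k}$ is \emph{full for
$\Psi$} if its roots generate $\Psi$, or equivalently if its factors
generate $W_\Psi$. For $u\in W_\Psi$, the least length of such a
factorization is $\lf_\Psi(u)$.
\end{defn}

\begin{rem}[Basic properties]\label{rem:basic}
We use two standard facts throughout. The first is Carter's lemma
\cite[Lemmas~2 and~3]{Carter}: a reflection factorization of $u\in W_0$ is
shortest if and only if its roots are linearly independent, and then they
form a basis of $\mov(u)$. The second concerns a \emph{root space} $M$,
that is, a subspace spanned by roots. The subsystem $\Phi\cap M$ has a
simple system that extends to one for $\Phi$, and $W_{\Phi\cap M}$
consists of the elements $u$ with $\mov(u)\subset M$ \cite[\S1.12]{Hum}.
\end{rem}

\subsection{Reflection extensions}

We isolate the properties of the coroot lattice that the formula needs.

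\begin{defn}[Reflection extensions]\label{def:ext}
Let $T$ be an abelian group on which $W_0$ acts, with subgroups $T_\alpha$
for $\alpha\in\Phi$ such that
\begin{enumerate}[label=(E\arabic*)]
\item $uT_\alpha=T_{u\alpha}$ for all $u\in W_0$,
\item $(1-s_\alpha)T\subset T_\alpha\subset\ker(1+s_\alpha)$, and
\item $T=\sum_{\alpha\in\Phi}T_\alpha$.
\end{enumerate}
We call $W=T\rtimes W_0$ a \emph{reflection extension} of $W_0$. We write
its elements as $t_\lambda u$ and put $p(t_\lambda u)=u$. Its set of
\emph{reflections} is
\[
R=\{t_\lambda s_\alpha\mid \alpha\in\Phi,\ \lambda\in T_\alpha\}.
\]
By the three axioms, $R$ is a generating set of involutions that is closed
under conjugation.
\end{defn}

\begin{example}[Coefficients in an abelian group]\label{ex:coeff}
Let $\Phi$ be crystallographic with coroot lattice $L=L(\Phi^\vee)$, and
let $A$ be an abelian group. Take $T=L\otimes A$ and
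$T_\alpha=\{\alpha^\vee\otimes a\mid a\in A\}$. For $A=\Z$ this is the
affine Coxeter group, and for $A=\Z^\nu$ it is the toroidal Weyl group of
nullity $\nu$. Nullity two gives Saito's elliptic Weyl groups of types
$X_n^{(1,1)}$ \cite{Saito}. For $A=\Z/k\Z$ and $\Phi=A_{n-1}$ we get the
complex reflection group $G(k,k,n)$.
\end{example}

\begin{example}[Finite linear part]
Let $W$ be a group of isometries of $V^\nu$ generated by maps
$t_\lambda s_\alpha$ with $\lambda\in(\R\alpha)^\nu$ whose linear parts
generate $W_0$. Let $R$ be the set of all such maps in $W$. Each
$s_\alpha$ is conjugate to the linear part of a generator, so it lifts to
$R$. Lifts of the simple reflections have a common fixed point, which we
take as origin. Then $W$ is a reflection extension, with $T$ its group of
translations and $T_\alpha=T\cap(\R\alpha)^\nu$. The case $\nu=1$ covers
every group generated by euclidean reflections that has finite linear
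part, discrete or not. The case $\nu=2$ covers the complex affine
reflection groups whose linear part is a finite real reflection group.
\end{example}

\begin{defn}[Support and dimension]
Put $T_\Psi=\sum_{\alpha\in\Psi}T_\alpha$. A subsystem $\Psi$
\emph{supports} $w=t_\lambda u$ if $u\in W_\Psi$ and $\lambda\in T_\Psi$.
Let $\dim(w)$ be the least dimension of a subsystem that supports $w$, and
put $e=e(w)=e(u)$ and $d=d(w)=\dim(w)-e$.
\end{defn}

In a toroidal group, $\lambda=(\lambda_1,\dots,\lambda_\nu)$ lies in
$T_\Psi$ exactly when every $\lambda_i$ lies in $L(\Psi^\vee)$. By
Remark~\ref{rem:basic}, $\dim(w)$ is then the least dimension of a root
space containing $\mov(u)$ and all the $\lambda_i$. For $\nu=1$ this is
the dimension defined in \cite{LMPS}.

\begin{rem}[Prior results]\label{rem:prior}
The affine formula was preceded by the formula for translations in
\cite{MP}, and Wegener recently gave a second proof of it in type $A$
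\cite{Wegener}. Shi computed reflection length in the complex groups
$G(k,l,n)$ \cite{Shi}. In the elliptic Weyl groups of types
$D_4^{(1,1)}$ and $E_n^{(1,1)}$, the Coxeter transformations are known to
have reflection length two more than the rank of $\Phi$; see \cite{BWY},
where this is credited to Kluitmann. These elements have $d=0$, so they
already violate the affine formula. Full reflection length was computed in
\cite{DLM1} for the groups $G(k,l,n)$, which include the classical and
dihedral Coxeter groups. That paper also explains how to extract it from
character computations in any one exceptional group.
\end{rem}

The next lemma explains why full factorizations enter. Similar lifting
arguments appear for translations in \cite{MP} and for $G(k,l,n)$ in
\cite{DLM1}.

\begin{lem}[Lifting]\label{lem:lift}
Let $\alpha_1,\dots,\alpha_k$ generate the subsystem $\Psi$, and put
$s_i=s_{\alpha_i}$ and $u=s_1\cdots s_k$. The products $r_1\cdots r_k$
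with $r_i\in R$ and $p(r_i)=s_i$ are exactly the elements $t_\lambda u$
with $\lambda\in T_\Psi$.
\end{lem}

\begin{proof}
If $r_i=t_{\mu_i}s_i$, then the product is $t_\lambda u$ with
$\lambda=\sum_i s_1\cdots s_{i-1}\mu_i$. Put
$N_i=T_{\alpha_1}+\dots+T_{\alpha_i}$. By (E2), the reflections
$s_1,\dots,s_i$ preserve $N_i$ and act trivially on $T/N_i$. Hence
$s_1\cdots s_{i-1}\mu_i\equiv\mu_i$ modulo $N_{i-1}$, and by induction the
sum of the first $i$ terms ranges over exactly $N_i$. Finally, $N_k$ is
stable under $W_\Psi$, so by (E1) it contains $T_\beta$ for every
$\beta\in\Psi$. Thus $N_k=T_\Psi$.
\end{proof}

\subsection{Modular dimension}\label{sec:mod}

In this subsection $\Psi$ is irreducible of rank $n$ and is not of type
$I_2(k)$ with $k\geq7$. We write $H_2$ for $I_2(5)$. Rescale \emph{all}
roots to have squared length $2$, so that
$s_\alpha x=x-\ip{x}{\alpha}\alpha$. The Coxeter diagram is a tree with at
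most one label above $3$, and the inner products of simple roots generate
the ring
\[
\cO=\Z,\quad \Z[\sqrt2],\quad \Z[\phi],\quad\text{or}\quad\Z[\sqrt3]
\]
according as that label is absent, $4$, $5$, or $6$. Here $\phi$ is the
golden ratio. Each of these rings is a principal ideal domain with exactly
one prime above $2$ and exactly one above $3$.

Let $Q$ be the $\cO$-span of $\Psi$. It is free on any simple system
$\alpha_1,\dots,\alpha_n$. Let $P$ be the $\cO$-span of the dual basis
$\omega_1,\dots,\omega_n$. The inner product is a perfect
$W_\Psi$-invariant pairing $P\times Q\to\cO$. For $u\in W_\Psi$ and
$\alpha\in\Psi$ we have
\begin{equation}\label{eq:step}
(1-s_\alpha u)y=(1-u)y+\ip{uy}{\alpha}\alpha ,
\end{equation}
and it follows by induction that $(1-u)P\subset Q$.

\begin{defn}[Modular dimension]\label{def:mod}
For a maximal ideal $\fp$ of $\cO$, let
$D_u\colon P/\fp P\to Q/\fp Q$ be the map induced by $1-u$. Let
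$\mov_\fp(u)$ be its image and $e_\fp(u)$ its rank. The \emph{modular
dimension} of $u\in W_\Psi$ is
\[
m_\Psi(u)=\min_\fp e_\fp(u).
\]
Equivalently, it is the number of units on the diagonal of the Smith
normal form of the matrix $(\ip{\omega_i}{(1-u)\omega_j})$.

We extend the definition to all finite root systems as follows. In type
$I_2(k)$ with $k\geq7$, let $m_\Psi$ be $2$ on rotations of order $k$, $1$
on reflections, and $0$ on all other elements. For reducible $\Psi$, let
$m_\Psi(u)$ be the sum of the modular dimensions of the components of $u$.
In all cases $0\leq m_\Psi(u)\leq e(u)$.
\end{defn}

\begin{example}[A half-turn]
Let $u=-1$ in type $B_2$. The matrix above is
$\left(\begin{smallmatrix}2&\sqrt2\\ \sqrt2&2\end{smallmatrix}\right)$,
which vanishes modulo $\sqrt2$. So $m_{B_2}(u)=0$, and
Theorem~\ref{main:full} gives full length $4$. In either subsystem of type
$A_1\times A_1$, the same element has modular dimension $2$ and full
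length $2$.
\end{example}

For orthogonal groups, the effect of one reflection on a move-set is
classical \cite{Scherk,BradyWatt}. Because we work with the pair $P$, $Q$,
the same rule holds modulo every prime, including the primes above $2$ and
those where the inner product degenerates. A bar denotes reduction modulo
$\fp$.

\begin{lem}[One reflection]\label{lem:one}
Let $u\in W_\Psi$ and $\alpha\in\Psi$. Then
\[
e_\fp(s_\alpha u)=
\begin{cases}
e_\fp(u)+1&\text{if }\bar\alpha\notin\mov_\fp(u),\\
e_\fp(u)-1&\text{if }\bar\alpha\in\mov_\fp(u).
\end{cases}
\]
\end{lem}

\begin{proof}
Write $s=s_\alpha$. For $x,y\in P$ we have
$\ip{uy}{(1-u)x}=-\ip{x}{(1-u)y}$. So $u(\ker D_u)$ is the annihilator of
$\mov_\fp(u)$ in $P/\fp P$.

Suppose that $\bar\alpha\notin\mov_\fp(u)$. By \eqref{eq:step},
$\ker D_{su}$ consists of the $y\in\ker D_u$ with $\ip{uy}{\bar\alpha}=0$.
Some element of the annihilator of $\mov_\fp(u)$ is nonzero on
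$\bar\alpha$, so this is a hyperplane in $\ker D_u$. The rank rises by
one.

Suppose that $\bar\alpha\in\mov_\fp(u)$. Then $\ip{uy}{\bar\alpha}=0$ for
all $y\in\ker D_u$, so $\ker D_u\subset\ker D_{su}$. Choose $x\in P$ such
that $\beta=(1-u)x$ is congruent to $\alpha$ modulo $\fp Q$. The quadratic
form $q(\gamma)=\frac12\ip{\gamma}{\gamma}$ has coefficients in $\cO$ in
the basis of simple roots. Hence $q(\beta)\equiv q(\alpha)=1$ modulo
$\fp$, and in particular $\bar\alpha\neq0$. Since $u$ is orthogonal,
\[
\ip{ux}{\alpha}\equiv\ip{ux}{\beta}=\ip{ux}{x}-\ip{x}{x}=-q(\beta)
\equiv-1 \pmod{\fp}.
\]
By \eqref{eq:step}, $D_{su}\bar x=0$, while $D_u\bar x=\bar\alpha\neq0$.
So the kernel grows. It grows by exactly one dimension because
$D_{su}-D_u$ has rank at most one.
\end{proof}

\begin{cor}[Inequalities]\label{cor:ineq}
Let $u$ be a product of $k$ reflections of $W_\Psi$, and let $H$ be the
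span of their roots in $Q/\fp Q$. Then $\mov_\fp(u)\subset H$,
\[
e_\fp(u)\equiv k \pmod 2,\qquad\text{and}\qquad
e_\fp(u)\geq 2\dim H-k.
\]
\end{cor}

\begin{proof}
Build the product from right to left. By \eqref{eq:step}, the space
$\mov_\fp$ of each partial product lies in the span of the roots used so
far. By Lemma~\ref{lem:one}, each step changes $e_\fp$ by $\pm1$, and the
change is $+1$ at each of the $\dim H$ steps that enlarge this span.
\end{proof}

The last inequality is a modular form of the lower bound in \cite{LMPS},
and it is close to Scott's inequality \cite{Scott}. The parity statement
is related to Reeder's symplectic form on coinvariants \cite{Reeder}.

\section{Proofs of main theorems}\label{sec:proofs}

We treat finite groups first and then lift the result.

\subsection{Proof of Theorem~\ref{main:full}}

We must show that $\lf_\Psi(u)=2\dim\Psi-m_\Psi(u)$ for every finite root
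system $\Psi$ and every $u\in W_\Psi$. Both sides add over irreducible
components, so we may assume that $\Psi$ is irreducible. In type $I_2(k)$
the full length is $2$ for a rotation of order $k$, $3$ for a reflection,
and $4$ for any other element. This settles $k\geq7$. For the remaining
types we keep the notation of Section~\ref{sec:mod} and write $m=m_\Psi$.

\begin{prop}[Lower bound]\label{prop:lb}
For every $u\in W_\Psi$, $\lf_\Psi(u)\geq2n-m(u)$.
\end{prop}

\begin{proof}
Take a full factorization of length $k$. The $\cO$-span of its roots is
stable under its factors, so it contains $\Psi$ and equals $Q$. By
Corollary~\ref{cor:ineq}, $k\geq2n-e_\fp(u)$ for every $\fp$.
\end{proof}

For the upper bound we look for a reflection that raises $m$. It has to
work at several primes at once, and we need three lemmas. Write
$\Delta(\Psi')$ for the Gram determinant of a simple system of a subsystem
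$\Psi'$.

\begin{lem}[Spanning]\label{lem:span}
If a subsystem $\Psi'\subset\Psi$ spans $Q$ over $\cO$, then $\Psi'=\Psi$.
\end{lem}

\begin{proof}
A simple system of $\Psi'$ is an $\cO$-basis of $Q$. So $\Psi'$ has rank
$n$, and $\Delta(\Psi')/\Delta(\Psi)$ is a unit of $\cO$.

If $W_\Psi$ is a Weyl group, then $\Delta$ is the determinant of the
integer Cartan matrix, known as the connection index. The ratio is then a
positive rational unit, so it is $1$. But a proper reflection subgroup of
the same rank has strictly larger connection index
\cite[Corollary~2.4]{DLM2}, by a theorem of Baumeister and Wegener
\cite{BW}. Hence $\Psi'=\Psi$.

Otherwise $\Psi$ is $H_2$, $H_3$ or $H_4$. The possible components of
$\Psi'$ are $A_k$ with $k\leq4$, $D_4$, $H_2$, $H_3$ and $H_4$. Up to
units, their values of $\Delta$ are $k+1$, $4$, $\sqrt5$, $2$ and $1$.
Only the last is a unit, and $\sqrt5$ and $2$ are prime in $\Z[\phi]$. So
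$\Psi'$ is irreducible, and comparing ranks and values shows that it has
the same type as $\Psi$.
\end{proof}

\begin{lem}[Two primes]\label{lem:two}
Let $\delta\in\cO$ be the determinant of $n$ linearly independent roots,
written in a basis of simple roots. Then $\delta$ lies in at most two
maximal ideals.
\end{lem}

\begin{proof}
In type $A_n$ the roots are the edges of a spanning tree, and
$\delta=\pm1$.

In types $B_n$, $C_n$ and $D_n$ the rescaled roots are among the vectors
$\pm\varepsilon_i\pm\varepsilon_j$ and $\pm\sqrt2\,\varepsilon_i$.
Consider a nonsingular matrix with such columns. Remove the factors
$\sqrt2$, and expand repeatedly along any row or column with a single
nonzero entry. What remains is a direct sum of signed cycles, each of
determinant $\pm2$. So the determinant is a power of $\sqrt2$ up to sign.
Being a quotient of two such determinants, $\delta$ divides a power of $2$
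and lies in at most one maximal ideal.

The other types are $E_6$, $E_7$, $E_8$, $F_4$, $G_2$, $H_2$, $H_3$ and
$H_4$. For each of them $nf\leq8$, where $f$ is the rank of $\cO$ over
$\Z$. The Gram matrix of our roots has determinant $\delta^2\Delta(\Psi)$
and diagonal entries $2$. Each of its Galois conjugates represents an
invariant symmetric form on an irreducible real representation of the
finite group $W_\Psi$, and so is positive definite. Let $N$ be the norm
from $\cO$ to $\Z$. Hadamard's inequality gives
\[
N(\delta)^2\leq N(\delta^2\Delta(\Psi))\leq2^{nf}\leq256,
\]
so $|N(\delta)|\leq16$. Only one prime of $\cO$ lies above each of $2$ and
$3$, so a product of three distinct primes has norm at least $30$.
\end{proof}

\begin{lem}[Avoidance]\label{lem:avoid}
Let $\fp\neq\fq$ be maximal ideals, and let $I\supset\fp Q$ and
$J\supset\fq Q$ be proper submodules of $Q$. Then some root lies outside
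$I\cup J$.
\end{lem}

\begin{proof}
Choose simple roots $\gamma_0\notin I$ and $\gamma_k\notin J$ whose
distance $k$ in the Coxeter diagram is as small as possible. If $k=0$ we
are done. Otherwise let $\gamma_0,\dots,\gamma_k$ be the path joining
them. By minimality, $\gamma_1,\dots,\gamma_k\in I$ and
$\gamma_0,\dots,\gamma_{k-1}\in J$. The number
$c=\prod_{i=1}^k(-\ip{\gamma_{i-1}}{\gamma_i})$ is $1$, $\sqrt2$, $\phi$
or $\sqrt3$, so it lies in at most one maximal ideal. After exchanging the
roles of $I$ and $J$ if necessary, we have $c\notin\fq$. The root
\[
s_{\gamma_k}\cdots s_{\gamma_1}\gamma_0
=\gamma_0+c_1\gamma_1+\dots+c_{k-1}\gamma_{k-1}+c\gamma_k
\qquad(c_i\in\cO)
\]
is congruent to $\gamma_0$ modulo $I$ and to $c\gamma_k$ modulo $J$. Both
classes are nonzero, the second because $Q/J$ is a vector space over
$\cO/\fq$.
\end{proof}

\begin{prop}[Upper bound]\label{prop:ub}
For every $u\in W_\Psi$, $\lf_\Psi(u)\leq2n-m(u)$.
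\end{prop}

\begin{proof}
We use induction on $n-m(u)$. Let $\beta_1,\dots,\beta_e$ be the roots of
a shortest factorization of $u$ in $W_\Psi$, where $e=e(u)$.

Suppose that $m(u)=n$. Then $e=n$, and by Corollary~\ref{cor:ineq} the
$\beta_i$ span $Q/\fp Q$ for every $\fp$. So they span $Q$, and by
Lemma~\ref{lem:span} the factorization is full. It has length
$n=2n-m(u)$.

Now suppose that $m(u)<n$, and let $S$ be the set of $\fp$ with
$e_\fp(u)=m(u)$. We claim that some root $\alpha$ has
$\bar\alpha\notin\mov_\fp(u)$ for all $\fp\in S$.

If $m(u)=e$, then $\mov(u)$ is a proper root space, so it is spanned by a
proper subset of some simple system. The module $(1-u)P$ lies in the
$\cO$-span of that subset. Any simple root outside the subset will do.

If $m(u)<e$, extend the $\beta_i$ to $n$ independent roots, with
determinant $\delta$. When $\delta\notin\fp$, the $\beta_i$ stay
independent modulo $\fp$, and Corollary~\ref{cor:ineq} gives
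$e_\fp(u)\geq e$. So every $\fp\in S$ contains $\delta$, and $|S|\leq2$ by
Lemma~\ref{lem:two}. For $\fp\in S$, the preimage of $\mov_\fp(u)$ in $Q$
is a proper submodule containing $\fp Q$. If $|S|=1$, some simple root
lies outside it. If $|S|=2$, we apply Lemma~\ref{lem:avoid}. This proves
the claim.

By Lemma~\ref{lem:one}, $e_\fp(s_\alpha u)=m(u)+1$ for $\fp\in S$. For
$\fp\notin S$, the parity statement in Corollary~\ref{cor:ineq} gives
$e_\fp(u)\geq m(u)+2$, and so $e_\fp(s_\alpha u)\geq m(u)+1$. Hence
$m(s_\alpha u)=m(u)+1$. By induction, $s_\alpha u$ has a full
factorization of length at most $2n-m(u)-1$. Placing $s_\alpha$ in front
of it gives a full factorization of $u$.
\end{proof}

Theorem~\ref{main:full} follows from Propositions~\ref{prop:lb}
and~\ref{prop:ub}.

\subsection{Proof of Theorem~\ref{main:formula}}

Let $w=t_\lambda u$. A factorization of $w$ into $k$ reflections projects
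to a factorization of $u$ that is full for the subsystem $\Psi$ generated
by its roots. So $k\geq\lf_\Psi(u)$, and $\Psi$ supports $w$ by
Lemma~\ref{lem:lift}. Conversely, if $\Psi$ supports $w$, then
Lemma~\ref{lem:lift} lifts any full factorization of $u$ in $W_\Psi$ to a
factorization of $w$. Therefore $\lr(w)$ is the minimum of $\lf_\Psi(u)$
over the subsystems that support $w$. Theorem~\ref{main:full}, applied to
each $\Psi$, completes the proof. \qed

\begin{cor}[Bounds]\label{cor:bounds}
In every reflection extension, $2d+e\leq\lr(w)\leq2d+2e$, and
$\lr(w)\equiv e\pmod2$.
\end{cor}

\begin{proof}
The bounds follow from $0\leq m_\Psi(p(w))\leq e$, and the congruence from
$\det p(w)=(-1)^e$.
\end{proof}

The second main theorem of \cite{LMPS} also extends, by the argument given
there.

\begin{cor}[Factorization]
Every element of a reflection extension can be written as $w=t_\mu v$ with
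$\lr(v)=e(w)$ and $\lr(t_\mu)=\lr(w)-e(w)$.
\end{cor}

\begin{proof}
A \emph{Hurwitz move} replaces adjacent factors $r,r'$ by $rr'r,r$, or
does the reverse. Lewis and Reiner showed that Hurwitz moves carry any
reflection factorization of $u\in W_0$ to one made of adjacent equal pairs
followed by $e(u)$ further factors \cite[Corollary~1.4]{LR}. The moves
commute with $p$, so we may apply them to a shortest factorization of $w$.
Its first $\lr(w)-e$ factors then multiply to an element $t_\mu$ of $T$,
and its last $e$ factors to an element $v$. Neither part can be shortened,
since the whole cannot.
\end{proof}

\section{Toroidal Weyl groups}\label{sec:tor}

In this section we compare Theorem~\ref{main:formula} with the affine
formula. For a crystallographic root system $\Psi$, write
$W^{(\nu)}_\Psi=L(\Psi^\vee)^\nu\rtimes W_\Psi$. This group is the direct
product of the groups attached to the components of $\Psi$. An element
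$w=(\lambda_1,\dots,\lambda_\nu;u)$ is a tuple of elements
$w_i=t_{\lambda_i}u$ of the affine Coxeter group. A reflection is a tuple
of affine reflections in parallel hyperplanes $\ip{x}{\alpha}=j_i$.

\subsection{Linking numbers}

Let $\Phi$ be irreducible of rank $n$, with its usual root lengths. Scale
the inner product so that the shortest coroots have squared length $2$;
this does not affect the group. Each $\alpha^\vee$ is then an integer
multiple of $\alpha$, so $\ip{L}{L}\subset\Z$. The highest root satisfies
\[
\theta=\theta^\vee=a_1\alpha_1^\vee+\dots+a_n\alpha_n^\vee .
\]
The positive integers $a_i$, together with $a_0=1$, are the
\emph{comarks}. They are all $1$ exactly in types $A_n$ and $C_n$, where
$B_2$ counts as $C_2$.

\begin{defn}[Linking number]\label{def:lk}
Let $w=(\lambda_1,\lambda_2;u)\in W^{(2)}_\Phi$ have $d(w)=0$, that is,
$\lambda_1,\lambda_2\in\mov(u)$. Choose $x\in V$ with $(1-u)x=\lambda_1$,
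so that $w_1$ fixes $x$, and put
\[
\lk(w)=\ip{x}{\lambda_2}+\Z\in\Q/\Z .
\]
Two choices of $x$ differ by a vector orthogonal to $\mov(u)$, so the
choice does not matter.
\end{defn}

This invariant, and the role of comarks in the next lemma, are modelled on
the Chern--Simons invariant of commuting triples in a compact Lie group,
studied by Borel, Friedman and Morgan \cite{BFM}.

\begin{lem}[Vertices]\label{lem:vertex}
Let $w=(\lambda_1,\dots,\lambda_\nu;u)\in W^{(\nu)}_\Phi$ with $\nu\geq1$
and $e(w)=n$. Let $x$ be the fixed point of $w_1$, let
$\Phi_x=\{\alpha\in\Phi\mid\ip{x}{\alpha}\in\Z\}$, and define
$\chi\colon L\to\Q/\Z$ by $\chi(\mu)=\ip{x}{\mu}+\Z$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $u\in W_{\Phi_x}$, and the diagram of $\Phi_x$ is the
extended Dynkin diagram of $\Phi$ with one node $j$ deleted.
\item The kernel of $\chi$ is $L(\Phi_x^\vee)$. Its image has order $a_j$
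and is generated by $\chi(\beta^\vee)$ for some root $\beta$.
\item If $\chi(\lambda_i)=0$ for all $i\geq2$, then $\lr(w)$ is at most
the reflection length of $(\lambda_2,\dots,\lambda_\nu;u)$ in
$W^{(\nu-1)}_{\Phi_x}$.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer of $x$ in the affine Coxeter group is generated by the
reflections that fix $x$ \cite[\S4.8]{Hum}, so $u\in W_{\Phi_x}$. As $u$
fixes no nonzero vector, $\Phi_x$ spans $V$ and $x$ is a vertex of an
alcove. Translating $x$ by $L$ changes neither $\Phi_x$ nor $\chi$, and
both are compatible with the action of $W_0$. So for (i) and (ii) we may
assume that $x$ is a vertex of the fundamental alcove.

If $x=0$, take $j=0$. Otherwise there is a $j\geq1$ with
$\ip{x}{\alpha_i}=0$ for $i\neq j$, and $\ip{x}{\theta}=1$. Then $-\theta$
and the $\alpha_i$ with $i\neq j$ form a simple system for $\Phi_x$. It
follows that $L/L(\Phi_x^\vee)$ is cyclic of order $a_j$, generated by
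$\alpha_j^\vee$. The map $\chi$ vanishes on $L(\Phi_x^\vee)$, and
$1=\ip{x}{\theta^\vee}=a_j\ip{x}{\alpha_j^\vee}$ shows that
$\chi(\alpha_j^\vee)=1/a_j$. This proves (i) and (ii).

For (iii), take a reflection factorization in $W^{(\nu-1)}_{\Phi_x}$. Give
each factor a new first coordinate, namely the affine reflection with the
same root whose hyperplane passes through $x$. The product of the new
coordinates fixes $x$ and has linear part $u$, so it is $w_1$.
\end{proof}

\begin{prop}[Maximal move-sets]\label{prop:max}
Let $\Psi$ be crystallographic of rank $n$, and let $w\in W^{(\nu)}_\Psi$
have $e(w)=n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\nu\leq1$, or if every component of $\Psi$ has type $A$ or $C$,
then $\lr(w)\leq n$.
\item If $\nu=2$ and $\Psi$ is irreducible, then $\lr(w)\leq n+2$. If also
$\lk(w)=0$, then $\lr(w)\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
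For (i) we use induction on $\nu$, starting from Carter's lemma at
$\nu=0$. We may assume that $\Psi$ is irreducible. The hypothesis of
Lemma~\ref{lem:vertex}(iii) is empty when $\nu=1$, and it holds in types
$A$ and $C$ because all comarks are $1$. In those types, deleting a node
from the extended diagram leaves only components of type $A$ or $C$. So
the inductive hypothesis applies to $\Psi_x$.

For (ii), note that $\lk(w)=\chi(\lambda_2)$. If this is zero, then
$\lr(w)\leq n$ by Lemma~\ref{lem:vertex}(iii) and part (i). In general,
Lemma~\ref{lem:vertex}(ii) gives a root $\beta$ and an integer $c$ with
$\chi(\lambda_2-c\beta^\vee)=0$. Write
\[
w=(0,c\beta^\vee;1)\cdot(\lambda_1,\lambda_2-c\beta^\vee;u).
\]
The first factor is a product of two reflections, and the second has
linking number zero.
\end{proof}

\subsection{Proof of Theorem~\ref{main:tor}(a) and (b)}

We begin with upper bounds, using the device from \cite{LMPS} of enlarging
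the move-set. Let $M$ be a root space of dimension $d+e$ that contains
$\mov(u)$ and all the $\lambda_i$, and put $\Psi=\Phi\cap M$. The diagram
of $\Psi$ is a subdiagram of that of $\Phi$. So at most one component of
$\Psi$ is not of type $A$, and that component has type $C$ if $\Phi$ does.
Choose $\beta_1,\dots,\beta_d\in\Psi$ that span $M$ modulo $\mov(u)$. By
Carter's lemma, the element
$v=s_{\beta_1}\cdots s_{\beta_d}w$ of $W^{(\nu)}_\Psi$ has
$e(v)=\dim\Psi$. Apply Proposition~\ref{prop:max} to each component of
$v$, and use $\lr(w)\leq d+\lr(v)$. We get $\lr(w)\leq2d+e$ if $\nu\leq1$
or $\Phi$ has type $A$ or $C$, and $\lr(w)\leq2d+e+2$ if $\nu=2$. With
Corollary~\ref{cor:bounds}, this proves the ``if'' part of (a) and the
first assertion of (b).

Now let $\nu=2$ and $d=0$, so that $M=\mov(u)$. Suppose that $\lr(w)=e$.
The roots $\gamma_1,\dots,\gamma_e$ of a shortest factorization are
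independent by Carter's lemma. So the first coordinates of the factors fix
a common point $x$, and $\ip{x}{\gamma_i}\in\Z$ for all $i$. By
Lemma~\ref{lem:lift}, $\lambda_2$ is an integer combination of the
$\gamma_i^\vee$, hence of the $\gamma_i$. Thus $\lk(w)=0$.

Conversely, suppose that $\lk(w)=0$. Choosing $x\in M$, we can write
$\lk(w)$ as a sum over the components of $\Psi$. Each term is the linking
number of that component of $w$, computed with the component's own scaling
and multiplied by $1$, $2$ or $3$. The multiplier is $1$ when the
component contains a long root of $\Phi$, as any component not of type $A$
does. (In simply laced types all roots count as long.) Components of type
$A$ have linking number zero by Lemma~\ref{lem:vertex}(ii). So the
remaining component, if there is one, has linking number zero too.
Proposition~\ref{prop:max} gives $\lr(w)\leq e$, which completes (b).

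Finally, suppose that $\Phi$ is not of type $A$ or $C$, and choose $j$
with $a_j>1$. Let $x$ be the corresponding vertex of the fundamental
alcove. Let $w_1=t_{\lambda_1}u$ be the product of the reflections in the
$n$ walls of that alcove through $x$. Then
$w=(\lambda_1,\alpha_j^\vee;u)$ has $e=n$, $d=0$ and $\lk(w)=1/a_j$, so
$\lr(w)=n+2$. For $\nu>2$, append zero vectors to $w$. This leaves $d$ and
$e$ unchanged. It cannot lower the length, because forgetting coordinates
is a homomorphism that sends reflections to reflections. This completes
(a). \qed

\section{Permutations and involutions}\label{sec:ex}

We now evaluate Theorem~\ref{main:formula} in two opposite situations. In
type $A$ the modular dimension is always $e$, while for the element $-1$
it can be much smaller.

\subsection{Permutations}

Let $\Phi=A_{n-1}$ and let $A$ be an abelian group. An element of the
group in Example~\ref{ex:coeff} is $w=t_\lambda\pi$, where $\pi$ is a
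permutation and $\lambda\in A^n$ has coordinate sum zero. The following
formula is that of \cite{LMPS} when $A=\Z$ and that of \cite{Shi} when
$A=\Z/k\Z$.

\begin{prop}[Type $A$]
Let $\pi$ have $c$ cycles. Let $b$ be the largest number of blocks in a
partition of $\{1,\dots,n\}$ such that each block is a union of cycles on
which $\lambda$ sums to zero. Then $\lr(w)=n+c-2b$.
\end{prop}

\begin{proof}
Subsystems correspond to set partitions, and those that support $w$
correspond to the partitions in the statement. A partition with $b'$
blocks gives $\dim\Psi=n-b'$. The roots of a shortest factorization of
$\pi$ form a forest, so they stay independent modulo every prime. By
Corollary~\ref{cor:ineq}, $m_\Psi(\pi)=e(\pi)=n-c$. Now minimize
$2(n-b')-(n-c)$.
\end{proof}

\subsection{Involutions}

If $-1\in W_0$, then every element $(\lambda_1,\dots,\lambda_\nu;-1)$ is
an involution with $d=0$ and $e=n$. The affine formula would give it
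length $n$.

\begin{example}[The upper bound is attained]
Let $\Phi=E_8$ and $\nu=8$, and let the $\lambda_i$ be the simple coroots.
By Lemma~\ref{lem:span}, only $\Phi$ supports this involution. Since
$P=Q$, the map $D_{-1}$ vanishes modulo $2$, and $m_\Phi(-1)=0$. The
reflection length is therefore $16$, the largest value allowed by
Corollary~\ref{cor:bounds}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main:tor}(c)]
Let $\Phi=D_n$ with $n=2^\nu$ and $\nu\geq2$. Index the standard basis of
$\R^n$ by the vectors $z\in\{0,1\}^\nu$, and put
$\lambda_i=\sum_z z_i\varepsilon_z$. Its coordinate sum is even, so
$\lambda_i\in L$. Let $w=(\lambda_1,\dots,\lambda_\nu;-1)$.

A subsystem whose group contains $-1$ has rank $n$. It is therefore a
product of systems of type $D$ on the blocks of a partition of the
coordinates, and all blocks have even size. It supports $w$ exactly when
the vectors $z$ in each block sum to zero modulo $2$. This rules out
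blocks of size two.

Consider $D_k$ with $k\geq4$ even. Here $Q$ consists of the integer
vectors with even sum, and $2P=2\Z^k+\Z(1,\dots,1)$. So the cokernel
$Q/2P$ of $1-(-1)$ is $(\Z/2\Z)^{k-2}$, and $m_{D_k}(-1)=2$. A supporting
subsystem with $b$ blocks thus contributes $2n-2b$ to the minimum in
Theorem~\ref{main:formula}. We have $b\leq n/4$, with equality for the
partition into cosets of a two-dimensional subspace of $(\Z/2\Z)^\nu$.
Hence $\lr(w)=3n/2=e+2^{\nu-1}$.
\end{proof}

\section{Future work}\label{sec:future}

\subsection{Other groups}

The question in \cite{LMPS} about infinite non-affine Coxeter groups,
where reflection length is unbounded \cite{Duszenko}, is not answered
here. Three nearer classes also lie outside Definition~\ref{def:ext}. The
first consists of the central extensions of toroidal Weyl groups, such as
the hyperbolic covers in \cite{BWcover}. The second comes from extended
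affine root systems in which the sets $T_\alpha$ are not subgroups. The
third consists of the complex affine reflection groups whose linear part
is not real. Does a modular dimension govern reflection length in these
groups as well?

\subsection{A uniform proof}

The proof of Proposition~\ref{prop:ub} rests on finding one root that
avoids $\mov_\fp(u)$ at every prime where the rank is smallest. We found
it by bounding the number of such primes. Can it be found without the
classification?

\end{document}
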